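\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\def\av{\mathbf{a}}
\def\bv{\mathbf{b}}
\def\cv{\mathbf{c}}
\def\dv{\mathbf{d}}
\def\K{\mathcal{K}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Extremal cd-coefficients]{Extremal coefficients of the cd-index of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta(m_1,\dots,m_k)$ denote the coefficient of $\cv^{m_1}\dv\cv^{m_2}\cdots\dv\cv^{m_k}$ in the $\cv\dv$-index of the Boolean lattice. We prove the balance conjecture of Mahajan (2002), which is the $\cv\dv$-analogue of Gessel's conjecture on descent sets. We also identify a largest coefficient for every degree and every number of $\dv$'s: if $m_1+\dots+m_k=km+r$ with $1\le r\le k$, then
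$$
\beta(m_1,\dots,m_k)\le \beta\big(m+1,\ \underbrace{m,\dots,m}_{k-r},\ \underbrace{m+1,\dots,m+1}_{r-1}\big).
$$
More generally, we find a maximizing order for any prescribed multiset of exponents. The proofs rest on an integral formula for $\beta$ whose kernels preserve or reverse the likelihood ratio order.

We then obtain the asymptotics of the maximum for fixed $k$ and settle two further conjectures of Mahajan. Both are false in general, and both are true when the list between the two varying exponents is a palindrome.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves the problem of maximizing a coefficient of the $\cv\dv$-index of the Boolean lattice when the degree and the number of $\dv$'s are prescribed (Theorem~\ref{thm:max}). We begin by fixing notation, most of which follows~\cite{Mah}.

\subsection{Preliminaries}
Let $\av$ and $\bv$ be non-commuting variables. The {\it descent word} of a permutation $\pi\in S_{n+1}$ is $u_1\cdots u_n$, where $u_i=\bv$ if $\pi(i)>\pi(i+1)$ and $u_i=\av$ otherwise. Let $\Psi_n$ be the sum of the descent words of all $\pi\in S_{n+1}$. This polynomial encodes the flag $h$-vector of the Boolean lattice of rank $n+1$, which is the face lattice of the $n$-simplex. It can be written uniquely as a polynomial in
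$$
\cv=\av+\bv \qquad\text{and}\qquad \dv=\av\bv+\bv\av,
$$
and is then called the {\it $\cv\dv$-index}~\cite{BK,Sta}. For example,
$$
\Psi_4=\cv^4+3\cv^2\dv+5\cv\dv\cv+3\dv\cv^2+4\dv^2.
$$

A {\it list} is a finite, possibly empty, sequence of non-negative integers. Commas denote concatenation, $L^*$ is the reverse of $L$, and inside a list $v^r$ stands for $r$ copies of $v$. A non-empty list $L=(m_1,\dots,m_k)$ has {\it length} $k$ and {\it degree} $n=m_1+\dots+m_k+2(k-1)$. We write $\beta(L)$ for the coefficient of $\cv^{m_1}\dv\cv^{m_2}\cdots\dv\cv^{m_k}$ in $\Psi_n$. It is well known that $\beta(L)=\beta(L^*)$; this is also visible in Lemma~\ref{lem:integral} below. A list is {\it balanced} if any two of its entries differ by at most one.

Mahajan made the following conjecture.

\begin{conj}[{\cite[Conjecture 4]{Mah}}]\label{conj:main}
For all lists $M,L,N$ with $L$ non-empty, there is a balanced list $B$, of the same degree and length as $L$, such that $\beta(M,B,N)\ge\beta(M,L,N)$.
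\end{conj}

He proved that $\beta$ increases when two {\it adjacent} entries are replaced by a better balanced pair with the same sum~\cite[Theorem 4]{Mah}. He also verified the conjecture when $M$ and $N$ are empty and $L$ has length at most three~\cite[Corollary 4]{Mah}. We know of no later progress.

\subsection{Historical remark}
The coefficients of $\Psi_n$ in the variables $\av,\bv$ count permutations by descent set. Gessel conjectured that, among $\av\bv$-words with a given length and number of runs, the largest coefficient occurs when the runs have nearly equal lengths. This was proved by Ehrenborg and Mahajan~\cite{EM}, and it is the model for Conjecture~\ref{conj:main}. The numbers $\beta(L)$ refine the enumeration of Andr\'e permutations~\cite{Pur}, and they are the least possible $\cv\dv$-coefficients of an $n$-dimensional polytope~\cite{BE}. Their maximum when only the degree is fixed was found in~\cite{Mah}.

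Three known techniques enter our proofs. Iterated integrals were used to study descent sets by Ehrenborg, Levin and Readdy~\cite{ELR}. The handling of monotone ratios by kernels with $2\times2$ minors of constant sign is standard in total positivity~\cite{Kar}. Finally, improving an arrangement by reversing a segment is the method used for continuants by Motzkin and Straus~\cite{MS} and Ramharter~\cite{Ram}. The arrangement in Theorem~\ref{thm:order} is the one which Ramharter showed to maximize a regular continuant.

\subsection{Main results}
Our first theorem proves Conjecture~\ref{conj:main} in a stronger form and exhibits a maximizer.

\begin{thm}\label{thm:max}
$\,$
\begin{enumerate}
\item Fix lists $M$ and $N$. Every list $L$ which maximizes $\beta(M,L,N)$ among the lists of its degree and length is balanced.
\item Let $m\ge0$ and $1\le r\le k$. Among the lists of length $k$ whose entries sum to $km+r$, the maximum of $\beta$ is attained at
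$$
\big(m+1,\ m^{k-r},\ (m+1)^{r-1}\big).
$$
\end{enumerate}
\end{thm}

This follows from two more general results. The first compares coefficients when two entries are changed, however far apart they lie. Note that the intervening list is reversed in (1) and (3).

\begin{thm}\label{thm:transfer}
Let $M,L,N$ be arbitrary lists and let $0\le i<j$.
\begin{enumerate}
\item If $j\ge i+2$, then $\beta(M,j-1,L^*,i+1,N)>\beta(M,i,L,j,N)$.
\item If $j\ge i+3$, then $\beta(M,i+1,L,j-1,N)>\beta(M,i,L,j,N)$.
\item In all cases, $\beta(M,i,L,j)\ge\beta(M,j,L^*,i)$.
\end{enumerate}
\end{thm}

\noindent Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}.

For the second result, consider a multiset with distinct values $v_1>\dots>v_h\ge0$ and multiplicities $r_1,\dots,r_h\ge1$. Starting from empty lists $U_0$ and $V_0$, define
\begin{equation}\label{eq:UV}
U_i=\big(v_i^{\,r_i-1},V_{i-1}\big),\qquad V_i=\big(v_i,U_{i-1}\big)\qquad(1\le i\le h).
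\end{equation}
Thus the values are placed from the outside inward, in decreasing order. One copy of each value goes to one side and the remaining copies go to the other, with the two sides exchanging roles at each step.

\begin{thm}\label{thm:order}
Among all orderings of this multiset, the list $(U_h^*,V_h)$ maximizes $\beta$.
\end{thm}

\noindent Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}.

\subsection{Applications}

\subsubsection{Two further conjectures}
Mahajan also conjectured the following statements~\cite[Conjectures 2 and 3]{Mah}.
\begin{enumerate}
\item[(A)] If $i<j$ and $M$ is non-empty, then $\beta(M,i,L,j)\ge\beta(M,j,L,i)$.
\item[(B)] If $i+j=i'+j'$ and $|i'-j'|<|i-j|$, then $\beta(M,i',L,j',N)>\beta(M,i,L,j,N)$.
\end{enumerate}
He proved them for empty $L$. Theorem~\ref{thm:transfer} extends this to all palindromes.

\begin{cor}\label{cor:pal}
Statements {\rm (A)} and {\rm (B)} hold whenever $L=L^*$.
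\end{cor}

Without a hypothesis on $L$, both statements fail.

\begin{prop}\label{prop:false}
We have
$$
\lim_{t\to\infty}\frac{\beta(t,2,t,1,1)}{\beta(t,1,t,1,2)}=\frac{10}{9}
\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{\beta(0,2,1,t,4,t)}{\beta(0,3,1,t,3,t)}=\frac{36}{35}.
$$
Hence, for large $t$, {\rm (A)} fails with $L=(t,1)$ and {\rm (B)} fails with $L=(1,t)$.
\end{prop}

In particular, the reversal of $L$ cannot be omitted from Statements (1) and (3) of Theorem~\ref{thm:transfer}, and the condition $j\ge i+3$ in Statement (2) is best possible.

\subsubsection{The size of the maximum}
Let $\beta_{\max}(n,k)$ be the largest value of $\beta$ on lists of degree $n$ and length $k$.

\begin{cor}\label{cor:asym}
For fixed $k\ge2$ and $n\to\infty$,
$$
\beta_{\max}(n,k)=(1+o(1))\,\frac{k^{\,n+1+k/2}}{(8\pi n)^{(k-1)/2}}.
$$
\end{cor}

\noindent Proposition~\ref{prop:false} and Corollary~\ref{cor:asym} are proved in Section~\ref{sec:asym}.

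\subsection{Proofs of Theorem~\ref{thm:max} and Corollary~\ref{cor:pal}}
Suppose that two entries of $L$ differ by at least two. Reversing the whole list $(M,L,N)$ if necessary, we may assume that the smaller one comes first. Theorem~\ref{thm:transfer}(1) then increases $\beta$ strictly, changing only $L$ and preserving its degree and length. This proves Theorem~\ref{thm:max}(1).

It follows that a maximizer in Theorem~\ref{thm:max}(2) consists of $r$ copies of $m+1$ and $k-r$ copies of $m$. If $r=k$, we are done. Otherwise, (\ref{eq:UV}) gives $U_2=(m^{k-r-1},m+1)$ and $V_2=(m,(m+1)^{r-1})$, and Theorem~\ref{thm:order} yields the stated list.

Now let $L=L^*$. Then (A) follows from Theorem~\ref{thm:transfer}(3). If $j\ge i+2$, then Statements (1) and (2) of that theorem show that $\beta(M,i,L,j,N)$ increases strictly when $(i,j)$ is replaced by either $(j-1,i+1)$ or $(i+1,j-1)$; these pairs coincide when $j=i+2$. The case $i\ge j+2$ is symmetric. Repeating such steps gives (B). \qed

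\medskip

The remaining proofs all use one formula. For continuous functions on $[0,1]$, write $\la f,g\ra=\int_0^1fg$. Let $C_0$ be the identity operator, and let $G$ and $C_m$ ($m\ge1$) be the integral operators on $[0,1]$ with symmetric kernels
\begin{equation}\label{eq:kernels}
G(x,y)=1-\max(x,y),\qquad C_m(x,y)=\frac{(x+y)^{m-1}+|x-y|^{m-1}}{2\,(m-1)!}.
\end{equation}
In particular, $C_1(x,y)=1$. For a non-empty list $L=(m_1,\dots,m_k)$, set
$$
T_L=C_{m_1}GC_{m_2}G\cdots GC_{m_k}\qquad\text{and}\qquad\omega(L)=\la 1,T_L1\ra.
$$
The adjoint of $T_L$ is $T_{L^*}$.

\begin{lemma}\label{lem:integral}
If $L$ has degree $n$ and length $k$, then $\beta(L)=(n+1)!\,2^{\,k-1-n}\,\omega(L)$.
\end{lemma}

Thus $\beta$ may be replaced by $\omega$ when comparing lists of equal degree and length.

\section{Proof of Lemma~\ref{lem:integral}}

We first record some identities. For continuous $f$, the function $u=Gf$ is the solution of $u''=-f$ with $u'(0)=u(1)=0$. Hence, for $u\in C^2[0,1]$,
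\begin{equation}\label{eq:green}
u'(0)=0\quad\implies\quad u=u(1)-Gu''.
\end{equation}
For $m\ge1$, we may rewrite (\ref{eq:kernels}) as
\begin{equation}\label{eq:conv}
(C_mf)(y)=\frac1{2\,(m-1)!}\int_{-1}^1|y-x|^{m-1}f(|x|)\,dx.
\end{equation}
Define
$$
e_m(y)=\frac{(1+y)^m+(1-y)^m}{2\,m!},\qquad p_m(y)=\frac{y^m}{m!},\qquad \Lambda(y)=1-y.
$$
Then, for all $m\ge0$,
\begin{equation}\label{eq:special}
C_m1=e_m\qquad\text{and}\qquad C_m\Lambda=e_{m+1}-p_{m+1}.
\end{equation}
For $m=0$ this is immediate. For $m\ge1$ it follows from (\ref{eq:conv}). For the second identity, integrate by parts twice, using that $\max(1-|x|,0)$ has second derivative $\delta_{-1}-2\delta_0+\delta_1$.

Let $m\ge2$. The right side of (\ref{eq:conv}) is even in $y$, and its second derivative on $[0,1]$ is $C_{m-2}f$. Its value at $y=1$ is $\la e_{m-1},f\ra=\la1,C_{m-1}f\ra$. So (\ref{eq:green}) gives $C_m=C_1C_{m-1}-GC_{m-2}$. As formal series in $\cv$ with operator coefficients, this says that
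\begin{equation}\label{eq:inverse}
\big(I-\cv\,C_1+\cv^2G\big)^{-1}=\sum_{m\ge0}\cv^mC_m.
\end{equation}

Now let $F(x)$, for $-1\le x\le1$, be the formal series in $\av,\bv$ determined by
$$
F(x)=1+\av\int_x^1F+\bv\int_{-1}^xF.
$$
The coefficient of a word of length $n$ in $\int_{-1}^1F$ is the volume of the set of points of $[-1,1]^{n+1}$ whose coordinates rise and fall as the word prescribes. Each permutation accounts for volume $2^{n+1}/(n+1)!$. Therefore the even part $E(y)=\frac12(F(y)+F(-y))$ satisfies
\begin{equation}\label{eq:E}
\int_0^1E=\sum_{n\ge0}\frac{2^n}{(n+1)!}\,\Psi_n.
\end{equation}
Since $F'=(\bv-\av)F$ and $(\bv-\av)^2=\cv^2-2\dv$, we have
$$
E''=(\cv^2-2\dv)E,\qquad E'(0)=0,\qquad E(1)=1+\cv\int_0^1E.
$$
By (\ref{eq:green}), it follows that $(I-\cv\,C_1+\cv^2G)E=1+2\dv\,GE$. Applying (\ref{eq:inverse}) and iterating, we obtain
$$
E=\sum_{k\ge1}\ \sum_{m_1,\dots,m_k\ge0}2^{k-1}\,\cv^{m_1}\dv\cdots\dv\cv^{m_k}\;T_{(m_1,\dots,m_k)}1.
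$$
Integrating and comparing with (\ref{eq:E}) proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

The lists $M$ and $N$ enter $\omega(M,i,L,j,N)$ through two functions, each of which lies between $\Lambda$ and $1$ in the likelihood ratio order. We show that the quotient of the two coefficients under comparison is monotone in each function. This reduces the problem to the extreme pair $(\Lambda,1)$, where (\ref{eq:special}) applies.

\subsection{Preliminaries on the likelihood ratio order}
All functions below are continuous on $[0,1]$ and positive on $(0,1)$. Write $f\preceq g$ if $g/f$ is non-decreasing on $(0,1)$. This relation is transitive, and
\begin{equation}\label{eq:basic}
f\preceq g\ \text{ and }\ u\preceq v\quad\implies\quad\la f,v\ra\la g,u\ra\le\la f,u\ra\la g,v\ra.
\end{equation}
Indeed, the difference of the two sides is the integral over $x<y$ of
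$$
\big(f(x)g(y)-f(y)g(x)\big)\big(u(x)v(y)-u(y)v(x)\big)\ge0.
$$
We need the following property of the kernels, which is checked in the Appendix.

\begin{fact}\label{fact}
If $0<y<y'<1$ and $m\ge1$, then $G(\cdot,y)\preceq G(\cdot,y')$ and $C_m(\cdot,y')\preceq C_m(\cdot,y)$.
\end{fact}

Taking these sections as $u$ and $v$ in (\ref{eq:basic}), we find that
\begin{equation}\label{eq:mono}
f\preceq g\quad\implies\quad Gf\preceq Gg\quad\text{and}\quad C_mg\preceq C_mf\quad(m\ge1).
\end{equation}

Let $\K=\{f:\Lambda\preceq f\preceq1\}$, and note that $\Lambda,1\in\K$. For every $u$, the function $Gu$ is concave, non-increasing and zero at $1$. Hence $Gu\in\K$. The next lemma is the key step. It says that the first entry of a list outweighs everything which follows it.

\begin{lemma}\label{lem:first}
Let $Q$ and $R$ be non-empty lists, and suppose that the first entry of $Q$ is smaller than the first entry of $R$. Then $T_Qf\preceq T_Rg$ for all $f,g\in\K$.
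\end{lemma}

\begin{proof}
Since $G$ maps into $\K$, it suffices to prove that $C_if\preceq C_jg$ for $i<j$ and $f,g\in\K$. For each $m$, the ratio
$$
\frac{e_m(y)}{p_m(y)}=\frac{(1/y+1)^m+(1/y-1)^m}{2}
$$
is non-increasing, so that
\begin{equation}\label{eq:ep}
e_m\preceq p_m.
\end{equation}
Together with (\ref{eq:special}) and (\ref{eq:mono}), this gives, for $i\ge1$,
$$
C_if\preceq C_i\Lambda=e_{i+1}-p_{i+1}\preceq e_{i+1}.
$$
The relation $C_if\preceq e_{i+1}$ also holds for $i=0$, because $e_1=1$. Taking $f=1$ shows that $e_0\preceq e_1\preceq e_2\preceq\cdots$. Finally, $j\ge1$ and $g\preceq1$ give $e_j=C_j1\preceq C_jg$. Thus $C_if\preceq e_{i+1}\preceq e_j\preceq C_jg$.
\end{proof}

It follows that the larger end of a segment should face the larger function.

\begin{lemma}\label{lem:reverse}
Suppose that the first entry of $Q$ is smaller than its last entry. If $f,g\in\K$ and $g\preceq f$, then $\la f,T_Qg\ra\le\la f,T_{Q^*}g\ra$.
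\end{lemma}

\begin{proof}
By Lemma~\ref{lem:first}, $T_Qg\preceq T_{Q^*}g$. So (\ref{eq:basic}) gives
$$
\la g,T_{Q^*}g\ra\la f,T_Qg\ra\le\la g,T_Qg\ra\la f,T_{Q^*}g\ra.
$$
The first factors on the two sides are equal and positive.
\end{proof}

For a non-empty list $N$, put $f_N=GT_N1$, and put $f_\emptyset=1$. Then $f_N\in\K$, and for non-empty $Q$,
\begin{equation}\label{eq:env}
f_{(v,N)}=GC_vf_N\qquad\text{and}\qquad\omega(M,Q,N)=\la f_{M^*},T_Qf_N\ra.
\end{equation}

\subsection{Deriving Theorem~\ref{thm:transfer} from Lemmas~\ref{lem:first} and~\ref{lem:reverse}}
Set $Q=(i,L,j)$. Lemma~\ref{lem:reverse}, with $f=1$ and $g=f_{M^*}$, says that $\omega(Q,M^*)\le\omega(Q^*,M^*)$. Reversing both lists gives Statement~(3).

Now assume that $j\ge i+2$, and let $R$ be either of the lists
$$
R_1=(j-1,L^*,i+1),\qquad R_2=R_1^*=(i+1,L,j-1).
$$
For $f,g\in\K$, put $\rho_R(f,g)=\la f,T_Rg\ra/\la f,T_Qg\ra$. By (\ref{eq:env}), it suffices to show that $\rho_R(f,g)>1$ for $R=R_1$, and also for $R=R_2$ when $j\ge i+3$.

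\subsubsection*{Reducing to the extreme pair}
The first entry of $R$ exceeds $i$, and its last entry is less than $j$. Lemma~\ref{lem:first} therefore gives
$$
T_Qg\preceq T_Rg\qquad\text{and}\qquad T_{R^*}\Lambda\preceq T_{Q^*}\Lambda.
$$
Apply (\ref{eq:basic}) to the first relation with $\Lambda\preceq f$, and to the second with $g\preceq1$. This yields
$$
\rho_R(f,g)\ge\rho_R(\Lambda,g)\ge\rho_R(\Lambda,1).
$$

\subsubsection*{Verifying Statement (1)}
We have $\la p_m,1\ra=1/(m+1)!$ and $\la e_m,1\ra=2^m/(m+1)!$. Also $\la p_m,\Lambda\ra=1/(m+2)!$, while (\ref{eq:special}) gives
$$
\la e_m,\Lambda\ra=\la1,e_{m+1}-p_{m+1}\ra=\frac{2^{m+1}-1}{(m+2)!}.
$$
By (\ref{eq:basic}) and (\ref{eq:ep}), every $u\in\K$ therefore satisfies
\begin{equation}\label{eq:gap}
\frac1{2^{m+1}-1}\le\frac{\la p_m,u\ra}{\la e_m,u\ra}\le\frac1{2^m}.
\end{equation}
Let $X=GT_LG$, or $X=G$ if $L$ is empty, and let $X^*$ be its adjoint. Both $Xe_j$ and $X^*e_{i+1}$ lie in $\K$. Put
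$$
W=\la e_{i+1},Xe_j\ra=\la e_j,X^*e_{i+1}\ra>0.
$$
By (\ref{eq:special}) and (\ref{eq:gap}),
\begin{align*}
\la\Lambda,T_Q1\ra&=\la e_{i+1}-p_{i+1},Xe_j\ra\le\Big(1-\frac1{2^{i+2}-1}\Big)W,\\
\la\Lambda,T_{R_1}1\ra&=\la e_j-p_j,X^*e_{i+1}\ra\ge\Big(1-\frac1{2^{j}}\Big)W.
\end{align*}
Since $2^j>2^{i+2}-1$, we conclude that $\rho_{R_1}(\Lambda,1)>1$.

\subsubsection*{Verifying Statement (2)}
If $j\ge i+3$, the first entry of $R_2$ is smaller than its last. Lemma~\ref{lem:reverse}, with $f=1$ and $g=\Lambda$, gives $\la1,T_{R_2}\Lambda\ra\le\la1,T_{R_1}\Lambda\ra$. Taking adjoints, $\la\Lambda,T_{R_1}1\ra\le\la\Lambda,T_{R_2}1\ra$. Hence $\rho_{R_2}(\Lambda,1)\ge\rho_{R_1}(\Lambda,1)>1$. \qed

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

Lemma~\ref{lem:first}, (\ref{eq:mono}) and (\ref{eq:env}) give two rules for comparing the functions $f_N$.
\begin{enumerate}
\item[$(i)$] If $N$ is non-empty, and $N'$ is empty or has a larger first entry than $N$, then $f_N\preceq f_{N'}$.
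\item[$(ii)$] If $f_N\preceq f_{N'}$ and $v\ge1$, then $f_{(v,N')}\preceq f_{(v,N)}$.
\end{enumerate}
Call a pair of lists $\{U,V\}$ {\it good} if some maximizing ordering of the multiset has the form $(U^*,Q,V)$. Since $\omega$ is invariant under reversal, this condition is symmetric in $U$ and $V$.

\begin{lemma}\label{lem:greedy}
Let $\{U,V\}$ be good, with $f_V\preceq f_U$. Suppose that some entries of the multiset remain unused, that $v$ is the largest of these, and that every entry of $U$ is at least $v$. Then $\{(v,U),V\}$ is good.
\end{lemma}

\begin{proof}
Take a maximizer $(U^*,Q,V)$. If $Q$ begins with $v$, we are done. Otherwise, write $Q=(Q_1,Q_2)$, where $Q_1$ ends at the last occurrence of $v$ in $Q$. Then $f_{(Q_2,V)}\preceq f_U$: this is the hypothesis if $Q_2$ is empty, and it follows from $(i)$ otherwise. The first entry of $Q_1$ is smaller than its last, so Lemma~\ref{lem:reverse} gives
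$$
\omega(U^*,Q_1,Q_2,V)\le\omega(U^*,Q_1^*,Q_2,V).
$$
The list on the right is thus a maximizer, and $Q_1^*$ begins with $v$.
\end{proof}

We show by induction, for $0\le i<h$, that $\{U_i,V_i\}$ is good and $f_{V_i}\preceq f_{U_i}$. The case $i=0$ is trivial. Let $1\le i<h$, and write $U=U_{i-1}$, $V=V_{i-1}$ and $v=v_i$. Then $v\ge1$, and $U$ and $V$ together use exactly the entries larger than $v$. By Lemma~\ref{lem:greedy}, the pair $\{(v,U),V\}$ is good. Moreover,
\begin{equation}\label{eq:side}
f_{(v,U)}\preceq f_{(v^s,V)}\qquad\text{for all }s\ge0.
\end{equation}
For $s=0$ this is $(i)$. For $s\ge1$ it follows by $(ii)$ from $f_{(v^{s-1},V)}\preceq f_U$, which is the induction hypothesis when $s=1$ and an instance of $(i)$ when $s\ge2$.

By (\ref{eq:side}), we may apply Lemma~\ref{lem:greedy} a further $r_i-1$ times, each time adding a copy of $v$ on the side of $V$. Hence $\{U_i,V_i\}$ is good, and (\ref{eq:side}) with $s=r_i-1$ gives $f_{V_i}\preceq f_{U_i}$. This completes the induction.

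The entries not used by $U_{h-1}$ and $V_{h-1}$ all equal $v_h$. Therefore $(V_{h-1}^*,v_h^{\,r_h},U_{h-1})=(U_h^*,V_h)$ is a maximizer. \qed

\section{Proofs of Proposition~\ref{prop:false} and Corollary~\ref{cor:asym}}\label{sec:asym}

\subsection{Proof of Proposition~\ref{prop:false}}
Since $C_1(x,y)=1$, equation (\ref{eq:env}) gives
\begin{equation}\label{eq:factor}
\omega(M,1,N)=\omega(M,0)\,\omega(0,N).
\end{equation}
From $f_{(0)}(y)=(1-y^2)/2$, direct integration gives
\begin{equation}\label{eq:values}
\omega(0,1)=\frac13,\qquad\omega(0,2)=\frac15,\qquad\omega(0,2,0)=\frac2{35},\qquad\omega(0,3,0)=\frac1{45}.
\end{equation}

By (\ref{eq:green}), $f_{(t)}=Ge_t=e_{t+2}(1)-e_{t+2}$. Hence $f_{(t)}(y)/f_{(t)}(0)\to1$ as $t\to\infty$, for each $y<1$. Rule $(ii)$ of Section~\ref{sec:order} gives $f_{(t)}\preceq f_{(t,0)}\preceq1$ for $t\ge1$, so
$$
\frac{f_{(t)}(y)}{f_{(t)}(0)}\le\frac{f_{(t,0)}(y)}{f_{(t,0)}(0)}\le1.
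$$
By dominated convergence, for each fixed $m$,
\begin{equation}\label{eq:limit}
\frac{\omega(t,m,t,0)}{f_{(t)}(0)\,f_{(t,0)}(0)}\longrightarrow\la1,C_m1\ra=\frac{2^m}{(m+1)!}.
\end{equation}
Combining (\ref{eq:factor})--(\ref{eq:limit}), the two quotients in the proposition are
$$
\frac{\omega(t,2,t,0)}{\omega(t,1,t,0)}\cdot\frac{\omega(0,1)}{\omega(0,2)}\longrightarrow\frac23\cdot\frac53=\frac{10}9
$$
and
$$
\frac{\omega(0,2,0)}{\omega(0,3,0)}\cdot\frac{\omega(0,t,4,t)}{\omega(0,t,3,t)}\longrightarrow\frac{18}7\cdot\frac25=\frac{36}{35}.
$$
\qed

\subsection{Proof of Corollary~\ref{cor:asym}}
Put $s=n-2(k-1)$ and $m=\lfloor s/k\rfloor$. By Theorem~\ref{thm:max}, a maximizer $L=(m_1,\dots,m_k)$ has every $m_i\in\{m,m+1\}$. The number
$$
\omega(L)=\la e_{m_1},GC_{m_2}G\cdots C_{m_{k-1}}Ge_{m_k}\ra
$$
is an integral in $2(k-1)$ variables, two for each kernel $G$. We rescale near the corner $(1,\dots,1)$. With $x=1-2u/m$ and $y=1-2v/m$, we have $G(x,y)=(2/m)\min(u,v)$, and for fixed $u,v$,
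$$
e_{m_i}(x)=\frac{2^{m_i-1}}{m_i!}\big(e^{-u}+o(1)\big),\qquad C_{m_i}(x,y)=\frac{2^{m_i-2}}{(m_i-1)!}\big(e^{-u-v}+o(1)\big).
$$
For $m\ge2$, the expressions in parentheses are at most $2e^{-u}$ and $2e^{-(u+v)/2}$ throughout $0\le u,v\le m/2$. So dominated convergence applies. The limiting integral factors, and each kernel $G$ contributes
$$
\Big(\frac2m\Big)^3\int_0^\infty\!\!\int_0^\infty e^{-u-v}\min(u,v)\,du\,dv=\frac4{m^3}.
$$
Hence $\omega(L)\sim2^sm^{1-2k}/(m_1!\cdots m_k!)$. Since $(n+1)!=(s+2k-1)!\sim s!\,s^{2k-1}$, Lemma~\ref{lem:integral} and Stirling's formula give
$$
\beta(L)\sim\frac{k^{2k-1}}{2^{k-1}}\cdot\frac{s!}{m_1!\cdots m_k!}\sim\frac{k^{2k-1}}{2^{k-1}}\cdot\frac{k^{s+k/2}}{(2\pi s)^{(k-1)/2}}\sim\frac{k^{\,n+1+k/2}}{(8\pi n)^{(k-1)/2}}.
$$
\qed

\section*{Appendix: Proof of Fact~\ref{fact}}

Let $0<y<y'<1$. The ratio $G(x,y')/G(x,y)$ equals $(1-y')/(1-y)$ for $x\le y$, equals $(1-y')/(1-x)$ for $y\le x\le y'$, and equals $1$ for $y'\le x<1$. It is therefore non-decreasing.

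The assertion for $C_1$ is trivial. Let $j=m-1\ge1$, and for $z>0$ put
$$
\kappa(z)=(1+z)^j+|1-z|^j,\qquad\eta(z)=\frac{z\kappa'(z)}{\kappa(z)}\quad(z\ne1).
$$
On $(0,1)$, the function $\kappa$ is a polynomial with non-negative coefficients. So $\log\kappa$ is convex as a function of $\log z$, and $\eta$ is non-decreasing there. The identity $\kappa(z)=z^j\kappa(1/z)$ gives $\eta(z)=j-\eta(1/z)$, so $\eta$ is also non-decreasing on $(1,\infty)$. Its left limit at $1$ is $0$ if $j=1$ and $j/2$ if $j\ge2$. In both cases $\eta(1^-)\le j/2\le\eta(1^+)$. Thus $\eta$ is non-decreasing throughout.

The kernel $C_m(x,y)$ is a constant multiple of $y^j\kappa(x/y)$. Hence, for $x\notin\{y,y'\}$,
$$
x\,\frac{\partial}{\partial x}\log\frac{C_m(x,y')}{C_m(x,y)}=\eta(x/y')-\eta(x/y)\le0.
$$
The ratio is continuous in $x$, so it is non-increasing. \qed

\end{document}
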